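\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\btheta}{\bm{\theta}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rmk}{Remark}

\begin{document}

\begin{frontmatter}

\title{Networks Enforcing All Conservation Laws of a Nonlinear Dynamical Lattice: Optimal Approximation for the Ablowitz--Ladik Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmetry-preserving physics-informed neural networks (S-PINNs) build parity and time reversal into an approximate solution of the Ablowitz--Ladik lattice. The equation and its conservation laws hold only approximately, and the evidence for the gain in accuracy is numerical. We consider networks whose layers are Darboux transformations. For every choice of weights their output solves the lattice exactly, and it has the two symmetries if and only if the weights are tied in a simple way. We prove that this rigid architecture is universal. Every bounded solution, including rogue waves and breathers with oscillatory tails, is approximated on a given space-time window with error at most $(C/K)^K$ by a network of $2K$ layers. The weights come from the zeros of one explicit polynomial, and they are tied whenever the solution is symmetric. The rate is sharp in the number of layers. It is also optimal among all methods with continuously selected parameters. With $P$ real parameters, the best worst-case error is $\exp(-P\log P+O(P))$ for symmetric solutions and $\exp(-\frac14P\log P+O(P))$ for general ones. The symmetry thus reduces the number of parameters needed by a factor that is asymptotically exactly four.
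\end{abstract}

\end{frontmatter}

\section{Introduction}

Rogue waves are large, short-lived excitations of an otherwise regular background. They have been studied intensively in oceanography and optics~\cite{kharif,dudley}. On a lattice, the standard setting for their analysis is the integrable Ablowitz--Ladik (AL) model~\cite{AL,APT}. It has explicit analogues of the Peregrine, Akhmediev and Kuznetsov--Ma (KM) waves~\cite{ankiewicz}, and breathers with non-decaying oscillatory tails have been computed for it~\cite{sullivan}.

Over the same period, physics-informed neural networks (PINNs)~\cite{raissi} have become a common tool for computing such waves. A PINN is fitted by minimizing the residual of the equation at collocation points, together with the misfit of the initial and boundary data. Its error analysis is reviewed in~\cite{deryck}, and bounds for nonlinear Schr\"odinger (NLS) equations are given in~\cite{alejo}. Residual minimization does not by itself enforce any structure of the model.

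Many works have sought to restore this structure; see the review~\cite{review}. Our starting point is the S-PINN of Zhu, Khademi, Charalampidis and Kevrekidis~\cite{ZKCK}. They characterized the linear layers that are equivariant under parity and time reversal, combined them with periodic input features, and observed substantial gains in accuracy for the AL model. They proposed incorporating the infinitely many remaining symmetries and conservation laws as a direction for future work. Networks invariant under other finite groups appear in~\cite{zhang}. Conserved quantities and Lax pairs have been added to the loss~\cite{linchen,puchen}, also in combination with Darboux transformations~\cite{puchen2}. Finitely many conservation laws can be enforced exactly by projection~\cite{bihlo}, through Noether's theorem~\cite{muller}, or by divergence-free parametrizations~\cite{richter}. Flows of commuting integrals have been used as symplectic layers~\cite{he}. Models all of whose realizations solve the equation are available for \emph{linear} problems~\cite{epgp}, and a link between log-sum-exp layers and tau functions is noted in~\cite{minoza}. We know of no architecture for a nonlinear lattice that has been shown both to enforce all conservation laws and to be universal.

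The purpose of this paper is to give such an architecture for the AL model and to determine its accuracy. We show the following.
\begin{itemize}
\item The output is an exact solution for all weights. It obeys parity and time reversal precisely when the weights are tied (Theorems~\ref{thm:exact} and~\ref{thm:sym}).
\item With $2K$ layers, arbitrary initial values on $2K-1$ consecutive sites are fitted exactly by an explicit procedure, which respects the symmetry (Theorem~\ref{thm:interp}).
\item The misfit of these initial values controls the error on a space-time window, up to a term $(C/K)^K$ (Theorem~\ref{thm:error}).
\item The resulting rate is optimal, and the benefit of the symmetry is a factor of four in the exponent (Theorem~\ref{thm:optimal}).
\end{itemize}

The layers themselves are classical. They are the dressing factors of Zakharov and Shabat~\cite{ZS,TU}, and the output is an AL multi-soliton~\cite{geng,APT}. Limits of special families of AL multi-solitons are studied in~\cite{gas,infinite}. For self-adjoint Lax operators, locally uniform limits of multi-solitons are the subject of the theory of Lundina and Marchenko~\cite{marchenko,HMR}, which also works with Weyl functions. Our contribution lies in Theorems~\ref{thm:interp}--\ref{thm:optimal}. They concern a non-self-adjoint problem, apply to all bounded solutions, and give matching upper and lower bounds. All results are proved, and no numerical experiments are reported.

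Section~\ref{sec:background} introduces the model and the measure of accuracy. Section~\ref{sec:network} constructs the networks and their weights. Section~\ref{sec:results} contains the error bounds and their optimality, and Section~\ref{sec:conclusions} discusses limitations and open questions. The proofs are collected in the appendices.

\section{Background}
\label{sec:background}

\subsection{The model and its Lax pair}

The focusing AL model is
\[
\ii\dot\Psi_n+(\Psi_{n+1}-2\Psi_n+\Psi_{n-1})+(\Psi_{n+1}+\Psi_{n-1})|\Psi_n|^2=0,\qquad n\in\Z .
\]
Ref.~\cite{ZKCK} uses the variable $\psi_n=e^{-2\ii q^2t}\Psi_n$, where $q$ is the background amplitude. We use $u_n=e^{2\ii t}\Psi_n=e^{2\ii(1+q^2)t}\psi_n$, which satisfies
\begin{equation}
\label{eq:AL}
\dot u_n=\ii(1+|u_n|^2)(u_{n+1}+u_{n-1}).
\end{equation}
These changes of phase affect neither the size of errors nor the spatio-temporal parity symmetry
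\begin{equation}
\label{eq:parity}
u_n(-t)=\overline{u_n(t)},\qquad u_{-n}(t)=u_n(t).
\end{equation}

Fix $B\ge1$, $T>0$ and an integer $N\ge1$. Let $\cS=\cS(B,T)$ be the set of solutions of Eq.~\eqref{eq:AL} with $|u_n(t)|\le B$ on $\Z\times[-T,T]$, and let $\cS^{\sym}$ consist of those that obey Eq.~\eqref{eq:parity}. The right-hand side of Eq.~\eqref{eq:AL} is Lipschitz on bounded subsets of $\ell^\infty(\Z)$. By uniqueness, $u\in\cS$ is symmetric exactly when $u(0)$ is real and even. No decay is assumed. For suitable $B$, the class $\cS^{\sym}$ contains the KM, Akhmediev and Peregrine waves of~\cite{ZKCK}, and $\cS$ contains any given solution on a periodic lattice. Errors are measured in the maximum norm $\|\cdot\|_{\Omega_T}$ on the window
\[
\Omega_T=\{-N,\dots,N\}\times[-T,T].
\]

For $z\in\C\setminus\{0\}$ put $\kappa=(z+z^{-1})/2$, $Z=\diag(z,1)$ and $\sigma_3=\diag(1,-1)$. Write $\nu_n=(1+|u_n|^2)^{1/2}$ and $s_n=\re(u_{n+1}\bar u_n)$, and define
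\begin{gather}
R(\xi)=\frac1{\sqrt{1+|\xi|^2}}\begin{pmatrix}1&\xi\\-\bar\xi&1\end{pmatrix},\qquad U_n=R(u_n)Z,\nonumber\\
V_n=\ii\begin{pmatrix}\kappa+s_n&u_{n+1}-u_n/z\\ \bar u_{n+1}-z\bar u_n&-\kappa-s_n\end{pmatrix}.
\label{eq:lax}
\end{gather}
This is the AL Lax pair in a unitary gauge. With $\xi_n=u_{n+1}+u_{n-1}$, the diagonal and off-diagonal entries of $\dot U_n=V_nU_n-U_nV_{n-1}$ reduce to
\[
\dot\nu_n/\nu_n=-\im(\bar u_n\xi_n),\qquad \dot u_n-u_n\dot\nu_n/\nu_n=\ii\big(\xi_n+u_n\re(\bar u_n\xi_n)\big),
\]
and these two relations together are equivalent to Eq.~\eqref{eq:AL}.

Each solution $u$ therefore has a fundamental matrix $Y_n(z,t)$ with $Y_n=U_nY_{n-1}$, $\dot Y_n=V_nY_n$ and $Y_0(z,0)=I$. It is holomorphic for $z\ne0$, unitary for $|z|=1$, and has determinant $z^n$. For $u=0$ it equals
\[
E_n(z,t)=Z^ne^{\ii\kappa t\sigma_3}.
\]
An asterisk denotes the conjugate transpose. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $B,T,N$ and on the weight bound $\rho$ introduced below. They may change from line to line.

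\subsection{The need for exact conservation laws and for a measure of accuracy}

An S-PINN satisfies Eq.~\eqref{eq:parity} for all weights, but Eq.~\eqref{eq:AL} enters only through its loss. Its conservation laws are thus at best approximate. A direct way to enforce all of them is to use an ansatz that contains only solutions. The difficulty is to show that such an ansatz is still expressive, and to say how efficient it is.

To compare different architectures we use the nonlinear width of DeVore, Howard and Micchelli~\cite{DHM}. For a class $\mathcal C\subset\cS$, let
\begin{equation}
\label{eq:width}
\mathcal W_P(\mathcal C)=\inf_{\mathrm{Enc},\,\mathrm{Dec}}\ \sup_{u\in\mathcal C}\|u-\mathrm{Dec}(\mathrm{Enc}(u))\|_{\Omega_T}.
\end{equation}
Here $\mathrm{Enc}:\mathcal C\to\R^P$ is continuous for the supremum norm on $\Z\times[-T,T]$, and $\mathrm{Dec}$ is an arbitrary map from $\R^P$ to functions on $\Omega_T$. No PINN, S-PINN or other method with $P$ real parameters that depend continuously on the target can have worst-case error below $\mathcal W_P(\mathcal C)$.

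\section{Darboux networks}
\label{sec:network}

\subsection{Darboux layers and conservation laws}

The weights of a network with $M$ layers are
\[
\btheta=\{(z_j,b_j)\}_{j=1}^M,\qquad 0<|z_j|<1,\quad z_j\text{ distinct},\quad b_j\in\C\setminus\{0\}.
\]
The input $(n,t)$ is first mapped to the features
\[
y_j=b_jz_j^{\,n}e^{\ii(z_j+1/z_j)t}.
\]
Let $\beta_j(z)=(z-z_j)/(1-\bar z_jz)$. Starting from $\Theta^{(0)}=I$, layer $j$ computes
\begin{equation}
\label{eq:layer}
\begin{aligned}
x_j&=\Theta^{(j-1)}(z_j)\,(y_j,1)^T,\\
\Theta^{(j)}(z)&=\Big(I-(1-\beta_j(z))\frac{x_jx_j^*}{x_j^*x_j}\Big)\Theta^{(j-1)}(z).
\end{aligned}
\end{equation}
Since $\det\Theta^{(j)}=\beta_1\cdots\beta_j$ and the $z_j$ are distinct, $x_j$ never vanishes. The output is
\begin{equation}
\label{eq:output}
\Phi(n,t;\btheta)=\frac{\big[\Theta^{(M)}(0)^*\,\Theta^{(M)}(0)\big]_{12}}{|z_1\cdots z_M|}.
\end{equation}
We call $\Phi$ a \emph{Darboux network}. The case $M=0$ is allowed and gives $\Phi=0$.

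\begin{thm}
\label{thm:exact}
For every $\btheta$, the function $\Phi(\cdot,\cdot;\btheta)$ solves Eq.~\eqref{eq:AL} on $\Z\times\R$ and decays exponentially as $|n|\to\infty$. In particular, it satisfies every local conservation law of the AL model exactly. Moreover, for all $t$,
\[
\sum_{n\in\Z}\log(1+|\Phi(n,t;\btheta)|^2)=-2\sum_{j=1}^M\log|z_j|.
\]
\end{thm}

Theorem~\ref{thm:exact} is the classical dressing construction~\cite{ZS,geng,TU}. We prove it in~\ref{app:exact} because the later arguments rely on its precise normalization.

\subsection{Spatio-temporal parity symmetry}

The next result plays the role of the characterization of equivariant layers in~\cite[Theorem~1]{ZKCK}.

\begin{thm}
\label{thm:sym}
The output $\Phi$ and the unordered set $\btheta$ determine each other. Replacing every $b_j$ by $e^{\ii\vartheta}b_j$ replaces $\Phi$ by $e^{\ii\vartheta}\Phi$. The output obeys Eq.~\eqref{eq:parity} if and only if
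\begin{equation}
\label{eq:tied}
b_j\in\{1,-1\}\quad\text{and}\quad(\bar z_j,b_j)\in\btheta\qquad\text{for every }j.
\end{equation}
\end{thm}

We call weights satisfying Eq.~\eqref{eq:tied} \emph{tied}. Norming constants $\pm1$ are familiar from the NLS theory of real even data~\cite{KMM}. The proof is also in~\ref{app:exact}.

\subsection{Explicit training}
\label{sec:training}

Since the residual vanishes, only the initial data need to be fitted. We use the loss
\begin{equation}
\label{eq:loss}
\mathcal L_K(\btheta)=\sum_{|n|<K}|\Phi(n,0;\btheta)-u_n(0)|^2 .
\end{equation}
A global minimizer can be written down directly. In this subsection $u_n$ stands for $u_n(0)$. Consider the recursions
\begin{equation}
\label{eq:schur}
g_{n-1}=z\,\frac{\bar u_n+g_n}{1-u_ng_n},\qquad m_n=\frac{u_n+zm_{n-1}}{1-z\bar u_nm_{n-1}}.
\end{equation}
They are the $SU(2)$ form of Schur's algorithm~\cite{schur}, also known from nonlinear Fourier analysis~\cite{AMT}. Starting from $g_{K-1}=0$ and $m_{-K}=0$, compute $g_0(z)$ and $m_{-1}(z)$, and set
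\begin{equation}
\label{eq:p}
\tau=\frac{u_0}{1+\nu_0},\qquad p=\frac{\tau+zm_{-1}}{1-\bar\tau zm_{-1}},\qquad \tilde p=\frac{\bar\tau+g_0}{1-\tau g_0}.
\end{equation}
Let $p_K$ and $\tilde p_K$ be the Taylor polynomials of $p$ and $\tilde p$ at $0$ of degree less than $K$. For a polynomial $h$ of degree at most $2K$, write $h^\#(z)=z^{2K}\overline{h(1/\bar z)}$. For $\lambda\in[3,4]$, define
\begin{equation}
\label{eq:poly}
\alpha=1+\lambda z^K+z^{2K},\qquad f=p_K-\tilde p_K^{\,\#},\qquad Q=\alpha^2+ff^\#.
\end{equation}

\begin{thm}
\label{thm:interp}
There is $\rho_0=\rho_0(B)\in(0,1)$ with the following property. Let $K\ge1$, and let $u_n$, $|n|<K$, be complex numbers with $|u_n|\le B$, not all zero. For all but finitely many $\lambda\in[3,4]$, the polynomial $Q$ has exactly $2K$ zeros $z_j$ in the unit disc. They are simple and satisfy $|z_j|\ge\rho_0$ and $\alpha(z_j)\neq0$. The weights
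\begin{equation}
\label{eq:weights}
\btheta_K=\big\{\big(z_j,\,-f(z_j)/\alpha(z_j)\big)\big\}_{j=1}^{2K}
\end{equation}
give $\Phi(n,0;\btheta_K)=u_n$ for all $|n|<K$. If the data are real and even, then $\btheta_K$ is tied.
\end{thm}

The proof is in~\ref{app:interp}. If all the data vanish, we take $\btheta_K$ to be empty. Once a rule for choosing $\lambda$ is fixed, $\btheta_K$ is a function of $4K-2$ real parameters. In the symmetric case it is a function of only $K$ real parameters, namely $u_0,\dots,u_{K-1}$. The bound $|z_j|\ge\rho_0$ is independent of $K$, which is essential below.

\section{Approximation results}
\label{sec:results}

\subsection{Data-driven solutions of the AL model}

A network that fits the data on $|n|<K$ is not known to be of moderate size elsewhere. The mass formula of Theorem~\ref{thm:exact} allows amplitudes that are exponentially large in $K$. The usual factorial bound on the propagation of perturbations in a lattice~\cite{MPPT}, applied with this amplitude, gives no useful estimate. Integrability allows us to recover the factorial bound.

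\begin{thm}
\label{thm:error}
Let $0<\rho<1$. There are constants $C,\eta_0,K_0>0$, depending only on $B,T,N,\rho$, with the following property. Let $K\ge K_0$ and $u\in\cS$. Let $\btheta$ have at most $2K$ layers, with all $|z_j|\ge\rho$ and $\mathcal L_K(\btheta)\le\eta_0^2$. Then
\begin{equation}
\label{eq:error}
\|\Phi(\cdot,\cdot;\btheta)-u\|_{\Omega_T}\le C\sqrt{\mathcal L_K(\btheta)}+\Big(\frac CK\Big)^K.
\end{equation}
\end{thm}

The proof is in~\ref{app:error}. It applies however the weights were found, for example by gradient descent. Taking $\rho=\rho_0$ and using Theorem~\ref{thm:interp}, we obtain the universality of the architecture.

\begin{cor}
\label{cor:main}
For every $u\in\cS$ and $K\ge K_0$, the network with weights $\btheta_K$ is an exact solution of Eq.~\eqref{eq:AL}, has at most $2K$ layers, and satisfies
\[
\|\Phi(\cdot,\cdot;\btheta_K)-u\|_{\Omega_T}\le(C/K)^K .
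\]
If $u\in\cS^{\sym}$, it also obeys Eq.~\eqref{eq:parity} exactly.
\end{cor}

The loss used in~\cite{ZKCK} is the sum of a residual term, an initial term on $|n|\le N$, and a boundary term at $n=\pm N$. At $\btheta_K$ with $K>N$, the first two vanish. The third is at most $2(C/K)^{2K}$ for every choice of collocation times.

\subsection{Solution extrapolation and periodicity}

For a symmetric solution, Corollary~\ref{cor:main} recovers all of $\Omega_T$ from $K$ real numbers given at $t=0$ on one half of the lattice. Lemma~\ref{lem:cone} in~\ref{app:error} shows how the accuracy varies with the site. The error at site $n$ is at most $C^K(T/K)^{K-|n|}$, with $C$ depending only on $B$, provided that $K\ge CT$, $|n|\le K$ and this bound is at most one.

\begin{rmk}
\label{rmk:periodic}
Suppose that $\psi$ is bounded and has time period $2T$, as for the KM breather or a breather with oscillatory tails. Extend $e^{-2\ii(1+q^2)t}\Phi(n,t;\btheta_K)$ periodically from $|t|<T$. The extension is periodic, inherits the symmetry, and has error at most $(C/K)^K$ on $|n|\le N$, uniformly in time. It solves the equation except at odd multiples of $T$, where it may jump by at most $2(C/K)^K$ on these sites. We do not obtain exact periodicity and the exact equation simultaneously at all times.
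\end{rmk}

\subsection{Optimality: symmetric vs general solutions}

Fix $0<\rho\le\rho_0(B)$. For $\mathcal C\subset\cS$, define the worst-case error of networks with $M$ layers by
\[
\mathcal E_M(\mathcal C)=\sup_{u\in\mathcal C}\ \inf_{\btheta}\|\Phi(\cdot,\cdot;\btheta)-u\|_{\Omega_T}.
\]
The infimum is over weights with at most $M$ layers and all $|z_j|\ge\rho$. No continuity in $u$ is required here.

\begin{thm}
\label{thm:optimal}
As $P\to\infty$ and $M\to\infty$,
\begin{align}
\log\mathcal W_P(\cS^{\sym})&=-P\log P+O(P),\label{eq:wsym}\\
\log\mathcal W_P(\cS)&=-\tfrac14P\log P+O(P),\label{eq:wgen}\\
\log\mathcal E_M(\mathcal C)&=-\tfrac12M\log M+O(M)\qquad\text{for }\mathcal C=\cS\text{ and }\mathcal C=\cS^{\sym}.\label{eq:depth}
\end{align}
All the upper bounds are attained by the networks of Corollary~\ref{cor:main}.
\end{thm}

The proof is in~\ref{app:optimal}. By Eq.~\eqref{eq:wsym}, enforcing the equation and all its conservation laws costs nothing at leading order. No S-PINN with continuously selected weights can improve on this exponent.

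By Eqs.~\eqref{eq:wsym} and~\eqref{eq:wgen}, worst-case accuracy $\varepsilon$ requires $(1+o(1))\log(1/\varepsilon)/\log\log(1/\varepsilon)$ real parameters on $\cS^{\sym}$, and asymptotically four times as many on $\cS$. The factor four is the order of the group $\Z_2\times\Z_2$ used in~\cite{ZKCK}. Gains by the order of a group are known for sample complexity in kernel regression~\cite{TJ}. Here the gain multiplies the logarithm of the error.

\section{Conclusions and Future Work}
\label{sec:conclusions}

We have shown that parity, time reversal and all conservation laws of the AL model can be enforced together in a universal architecture. Its weights are explicit, its error decays factorially, and this rate is optimal in both the number of layers and the number of parameters.

The method has several limitations. It uses initial values on a range of sites larger than the window, in place of boundary data. The constants are not optimized, and we have not analyzed rounding errors in the computation of the zeros of $Q$. We therefore make no claim about performance at moderate $K$ in floating-point arithmetic. The construction also depends on integrability, whereas S-PINNs do not.

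It would be natural to dress a plane wave instead of the vacuum, with the aim of removing the jumps in Remark~\ref{rmk:periodic}. It is also open whether Eq.~\eqref{eq:depth} persists without the bound $|z_j|\ge\rho$, and whether Darboux networks are useful as leading-order approximations for nearly integrable lattices.

\appendix

\section{Weyl functions}
\label{app:weyl}

We begin with a fact about Eq.~\eqref{eq:schur}. Suppose that $g_n,m_n$ are holomorphic near $z=0$, that $g_n(0)=0$, and that Eq.~\eqref{eq:schur} holds for all $n$. Then $u_n=m_n(0)$ and $\bar u_n=g_{n-1}'(0)$, and the recursions can be inverted:
\[
g_n=\frac{g_{n-1}/z-\bar u_n}{1+u_ng_{n-1}/z},\qquad zm_{n-1}=\frac{m_n-u_n}{1+\bar u_nm_n}.
\]
Each step away from the origin uses up one Taylor coefficient. By induction,
\begin{equation}
\label{eq:peel}
(g_0,m_0)\bmod z^K\ \text{ and }\ (u_n)_{|n|<K}\ \text{ determine each other.}
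\end{equation}

Now let $|u_n|\le B$ for all $n$, and let $|z|\le r_0:=1/(16B^2)$. For $|a|\le B$, the map $\zeta\mapsto z(\bar a+\zeta)/(1-a\zeta)$ sends the disc $|\zeta|\le1/(8B)$ into the disc $|\zeta|\le2B|z|\le1/(8B)$. Its derivative there is at most $1/2$ in modulus. The recursions for $g_n$ and for $zm_n$ both have this form. They therefore have unique solutions that stay in this disc, obtained as uniform limits of iterates. These \emph{Weyl functions} are holomorphic in $z$, continuous in any parameter on which the $u_n$ depend continuously, and satisfy
\[
|g_n|\le2B|z|,\qquad |m_n|\le2B .
\]
Put
\[
G_n=\begin{pmatrix}1&m_n\\g_n&1\end{pmatrix}.
\]
Since $|g_nm_n|\le1/4$, both $G_n$ and $G_n^{-1}$ are bounded in terms of $B$. Eq.~\eqref{eq:schur} gives
\begin{equation}
\label{eq:UG}
U_nG_{n-1}=G_n\,\diag\Big(\frac{\nu_n}{1-u_ng_n},\ \frac{1-z\bar u_nm_{n-1}}{\nu_n}\Big)Z .
\end{equation}
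The two displayed diagonal entries have modulus in $[1/(2B),2B]$ and are positive at $z=0$.

\begin{lemma}
\label{lem:weyl}
Let $u\in\cS(B,T)$. For $|z|\le r_0$ and $|t|\le T$, we have
\[
\Gamma_n(z,t):=Y_n(z,t)\,G_0(z,0)\,E_n(z,t)^{-1}=G_n(z,t)D_n(z,t),
\]
where $D_n$ is diagonal, holomorphic in $z$ (including at $0$), and positive at $z=0$. Moreover, $\|\Gamma_n^{\pm1}\|\le C^{1+|n|+|t|}$ with $C=C(B)$.
\end{lemma}

\begin{proof}
At $t=0$ this follows from Eq.~\eqref{eq:UG}. Fix $z\ne0$. The first column of $Y_n(z,t)G_0(z,0)$ is $O((2B|z|)^n)$ as $n\to+\infty$ when $t=0$. Since $V_n$ is bounded uniformly in $n$, the same holds at each $t$.

By Eq.~\eqref{eq:UG}, the solution of the spatial Lax equation at time $t$ that equals $(1,g_0(z,t))^T$ at $n=0$ obeys the same bound. The determinant of these two solutions is a constant times $z^n$. It is also $O((4B^2|z|^2)^n)=O((|z|/4)^n)$, so it vanishes. The first column is thus parallel to $(1,g_n(z,t))^T$.

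For the second column we argue in the same way as $n\to-\infty$. Both solutions are then $O((2B)^{|n|})$, and $4B^2\le1/(4|z|)$. Hence $\Gamma_n=G_nD_n$ with $D_n$ diagonal.

The temporal Lax equation now gives
\begin{align*}
\partial_t\log(D_n)_{11}&=\ii\big[s_n+(u_{n+1}-u_n/z)g_n\big],\\
\partial_t\log(D_n)_{22}&=\ii\big[(\bar u_{n+1}-z\bar u_n)m_n-s_n\big].
\end{align*}
Both right-hand sides are holomorphic in $|z|\le r_0$ and bounded in terms of $B$. At $z=0$ they take the real values $\pm\im(u_n\bar u_{n+1})$. Integration in $t$ completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:exact} and~\ref{thm:sym}}
\label{app:exact}

Call a rational $2\times2$ matrix function $\Theta$ \emph{admissible} if
\begin{itemize}
\item it is holomorphic on the closed unit disc and unitary on the unit circle, and
\item the zeros of $\det\Theta$ in the disc are exactly $z_1,\dots,z_M$, all simple.
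\end{itemize}
Then $\|\Theta\|\le1$ in the disc and $\Theta(z)^{-1}=\Theta(1/\bar z)^*$. At $z_j$, the inverse $\Theta^{-1}$ has a simple pole whose residue has range $\ker\Theta(z_j)$. This has two consequences for admissible $\Theta$ and $\hat\Theta$.
\begin{enumerate}
\item[(i)] If $F$ is holomorphic near $z_j$ and maps $\ker\Theta(z_j)$ into $\ker\hat\Theta(z_j)$, then $\hat\Theta F\Theta^{-1}$ is holomorphic at $z_j$.
\item[(ii)] If $\Theta$ and $\hat\Theta$ have the same kernels, then $\hat\Theta\Theta^{-1}$ is a constant unitary matrix. Indeed, by (i) it and its inverse are holomorphic in the disc, and by reflection it is holomorphic on the whole sphere.
\end{enumerate}

By Eq.~\eqref{eq:layer}, $\Theta^{(M)}$ is admissible, and its kernel at $z_j$ is spanned by $(y_j,1)^T$. The output~\eqref{eq:output} is unchanged by a constant unitary factor on the left. By (ii), it can therefore be computed from any admissible matrix with these kernels. In particular, it does not depend on the order of the layers.

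Using the QR factorization, we choose such a matrix $\Theta_n(z,t)$, smooth in $t$, with
\[
\Theta_n(0,t)=\begin{pmatrix}a_n&c_n\\0&d_n\end{pmatrix},\qquad a_n,d_n>0 .
\]
Then $a_nd_n=|z_1\cdots z_M|$, and $\Phi_n:=\Phi(n,t;\btheta)=c_n/d_n$. The function $\det\Theta_n$ is the unimodular multiple of $\beta_1\cdots\beta_M$ that is positive at $0$, so it is independent of $(n,t)$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Define
\begin{equation}
\label{eq:Ynet}
Y^\Phi_n(z,t)=\Theta_n(z,t)\,E_n(z,t)\,\Theta_0(z,0)^{-1}.
\end{equation}
The vector $E_n(z_j,t)(b_j,1)^T$ is parallel to $(y_j,1)^T$. By (i), $Y_n^\Phi$ is holomorphic for $0<|z|\le1$. It has determinant $z^n$ and is unitary on the circle, so by reflection it is holomorphic for all $z\neq0$.

\emph{Spatial equation.} The matrix $U=Y^\Phi_n(Y^\Phi_{n-1})^{-1}=\Theta_nZ\Theta_{n-1}^{-1}$ is entire and is $O(z)$ at infinity. Hence $U=U^0+zU^1$, where
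\[
U^0=\Theta_n(0)e_2e_2^T\Theta_{n-1}(0)^{-1},\qquad U^1=\Theta_n(\infty)e_1e_1^T\Theta_{n-1}(0)^*.
\]
By triangularity, the first column of $U^0$ and the second column of $U^1$ vanish. Thus $U=U(1)Z$ with $U(1)\in SU(2)$. The second column of $U(1)$ is $(c_n,d_n)^T/d_{n-1}$, a positive multiple of $(\Phi_n,1)^T$. It follows that
\begin{equation}
\label{eq:Unet}
U=R(\Phi_n)Z,\qquad d_{n-1}/d_n=(1+|\Phi_n|^2)^{1/2}.
\end{equation}
Define the Weyl functions of the network near $z=0$ by
\[
g_n^\Phi=(\Theta_n)_{21}/(\Theta_n)_{11},\qquad m_n^\Phi=(\Theta_n)_{12}/(\Theta_n)_{22}.
\]
Since $\Theta_nZ=U\Theta_{n-1}$, they satisfy Eq.~\eqref{eq:schur} with $u=\Phi$. Also $g_n^\Phi(0)=0$. In particular, $m_n^\Phi(0)=\Phi_n$ and $g_n^\Phi=z\bar\Phi_{n+1}+O(z^2)$.

\emph{Temporal equation.} The matrix
\[
V=\dot Y_n^\Phi(Y_n^\Phi)^{-1}=\dot\Theta_n\Theta_n^{-1}+\ii\kappa\,\Theta_n\sigma_3\Theta_n^{-1}
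\]
is traceless, holomorphic for $z\ne0$, and anti-Hermitian on the circle. It has a simple pole at $0$. Hence $V=V^-/z+V^0-z(V^-)^*$ with $V^0$ traceless and anti-Hermitian. Writing $g=g_n^\Phi$ and $m=m_n^\Phi$, we have
\[
\Theta_n\sigma_3\Theta_n^{-1}=\frac1{1-gm}\begin{pmatrix}1+gm&-2m\\2g&-1-gm\end{pmatrix}.
\]
Therefore
\[
V^-=\ii\begin{pmatrix}1/2&-\Phi_n\\0&-1/2\end{pmatrix}.
\]
At $z=0$, the matrix $\dot\Theta_n\Theta_n^{-1}$ is upper triangular with real diagonal. It follows that $V^0_{21}=\ii\bar\Phi_{n+1}$ and $\im V^0_{11}=\re(\Phi_n\bar\Phi_{n+1})$, and these values determine $V^0$. So $V$ is the matrix $V_n$ of Eq.~\eqref{eq:lax} with $u=\Phi$. The compatibility of the two equations for $Y^\Phi$ is Eq.~\eqref{eq:AL}, and $Y^\Phi$ is the fundamental matrix of $\Phi$.

\emph{Decay and mass.} The matrix $\Theta^{(M)}(0)$ depends smoothly on the lines spanned by the vectors $(y_j,1)^T$. These lines converge exponentially to $\C e_2$ as $n\to+\infty$, and to $\C e_1$ as $n\to-\infty$. The corresponding limits of $\Theta^{(M)}$ are $\diag(1,\prod\beta_j)$ and $\diag(\prod\beta_j,1)$. Hence $\Phi_n$ decays exponentially, and $d_n$ tends to $\prod|z_j|$ and to $1$, respectively. Multiplying the second relation in Eq.~\eqref{eq:Unet} over $n$ gives the mass formula.
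\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Suppose that two networks have the same output, and let $\Theta,\hat\Theta$ be their normalized matrices at $(n,t)=(0,0)$. By Eq.~\eqref{eq:peel}, their Weyl functions agree. So $\hat\Theta=\Theta D$ with $D$ diagonal and rational.

No column of $\Theta$ or $\hat\Theta$ vanishes in the closed disc, because no kernel is a coordinate axis. The diagonal entries of $D$ therefore have neither zeros nor poles there. They are unimodular on the circle and positive at $0$, so $D=I$. The two sets of weights coincide.

Next apply to $\Theta_n$ the three operations
\[
\Theta\mapsto\Theta\diag(e^{-\ii\vartheta},1),\qquad \Theta(z)\mapsto\overline{\Theta(\bar z)},\qquad \Theta\mapsto\Theta\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Each gives an admissible matrix. The pairs $(z_j,y_j)$ become $(z_j,e^{\ii\vartheta}y_j)$, $(\bar z_j,\bar y_j)$ and $(z_j,1/y_j)$, respectively. The output~\eqref{eq:output} becomes $e^{\ii\vartheta}\Phi$, $\bar\Phi$ and $\bar\Phi$. This proves the statement about phases, and gives
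\begin{align*}
\Phi(n,t;\{(\bar z_j,\bar b_j)\})&=\overline{\Phi(n,-t;\btheta)},\\
\Phi(n,t;\{(z_j,1/b_j)\})&=\overline{\Phi(-n,-t;\btheta)}.
\end{align*}
Eq.~\eqref{eq:parity} holds if and only if both right-hand sides equal $\Phi(n,t;\btheta)$. By the first part, this means that both transformations preserve the set $\btheta$. Since the $z_j$ are distinct, this is Eq.~\eqref{eq:tied}.
\end{proof}

\section{Proof of Theorem~\ref{thm:interp}}
\label{app:interp}

\begin{proof}
Extend the data by zero. The functions $g_0$ and $m_{-1}$ in Eq.~\eqref{eq:p} are then Weyl functions in the sense of~\ref{app:weyl}. We have $|\tau|<1$, $1-|\tau|^2=2/(1+\nu_0)$ and $R(\tau)^2=R(u_0)$. Also $|p|,|\tilde p|\le2$ for $|z|\le r_0$.

The vector $R(\tau)^{-1}(1,g_0)^T$ is a multiple of $(1,\tilde p)^T$. The vector $(m_0,1)^T$ is a multiple of $R(u_0)(zm_{-1},1)^T$, so $R(\tau)^{-1}(m_0,1)^T$ is a multiple of $(p,1)^T$. All these factors are positive at $z=0$. Thus
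\begin{equation}
\label{eq:center}
R(\tau)\begin{pmatrix}1&p\\\tilde p&1\end{pmatrix}=G_0\hat D,
\end{equation}
with $\hat D$ diagonal, holomorphic near $0$, and positive at $0$. Define
\begin{equation}
\label{eq:Pi}
\Pi=\begin{pmatrix}\alpha&f\\-f^\#&\alpha\end{pmatrix}=\begin{pmatrix}1&p\\\tilde p&1\end{pmatrix}+O(z^K),\qquad \det\Pi=Q .
\end{equation}

\emph{Step 1: number and location of the zeros.} On the unit circle, $z^{-K}\alpha$ is real and at least $1$, and $f^\#=z^{2K}\bar f$. Hence, on the circle,
\[
\Pi^*\Pi=(|\alpha|^2+|f|^2)I,\qquad Q=z^{2K}(|\alpha|^2+|f|^2)\ne0 .
\]
By the argument principle, $Q$ has $2K$ zeros in the disc.

By Cauchy's estimates for $p$ and $\tilde p$, the coefficient of $z^k$ in each entry of $\Pi$ is at most $4r_0^{-k}$ in modulus. For $k>K$ we use here that $r_0^{-(2K-k)}\le r_0^{-k}$. Therefore $|Q(z)-Q(0)|\le C(B)|z|$ for $|z|\le r_0/2$. Since $Q(0)=1-|\tau|^2\ge1/(1+B)$, there are no zeros in a disc $|z|<\rho_0(B)$.

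\emph{Step 2: generic $\lambda$.} The two terms of $f$ involve disjoint ranges of powers. If $f\equiv0$, then $\tau=0$ and $g_0,m_0=O(z^K)$, so the data vanish by Eq.~\eqref{eq:peel}. Hence $f\not\equiv0$.

Put $h=z^{-2K}ff^\#$ and $\chi=z^K+z^{-K}$, so that $z^{-2K}Q=(\lambda+\chi)^2+h$. At a multiple zero we also have $2(\lambda+\chi)\chi'+h'=0$. Eliminating $\lambda$ gives
\[
(h')^2+4h(\chi')^2=0 .
\]
The left-hand side does not depend on $\lambda$, and it is not identically zero. Indeed, on $z=e^{\ii\varphi}$ it equals $(\ii z)^{-2}[(\partial_\varphi h)^2+4h(\partial_\varphi\chi)^2]$, where $h=|f|^2$ and $\chi=2\cos K\varphi$, and the bracket is positive at some points. So only finitely many $z$ can be multiple zeros, and each is a zero of $Q$ for at most two values of $\lambda$.

Similarly, a common zero of $Q$ and $\alpha$ is a zero of $h$, and it determines $\lambda$. After excluding finitely many $\lambda$, the $z_j$ are simple and $\alpha(z_j)\neq0$. Then $f(z_j)\ne0$ as well. The kernel of $\Pi(z_j)$ is spanned by $(b_j,1)^T$, where $b_j=-f(z_j)/\alpha(z_j)\neq0$.

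\emph{Step 3: interpolation.} By the Fej\'er--Riesz theorem there is a polynomial $w$, zero-free in the closed disc, with $w(0)>0$ and $|w|^2=|\alpha|^2+|f|^2$ on the circle. The matrix $R(\tau)\Pi/w$ is admissible and has kernels $(b_j,1)^T$. By Eqs.~\eqref{eq:center} and~\eqref{eq:Pi}, it equals $G_0\hat D/w+O(z^K)$. In particular, it is upper triangular with positive diagonal at $0$.

By (ii) of~\ref{app:exact}, it is the matrix $\Theta_0(z,0)$ of the network $\btheta_K$. Hence $(g_0^\Phi,m_0^\Phi)=(g_0,m_0)\bmod z^K$, and Eq.~\eqref{eq:peel} gives $\Phi(n,0)=u_n$ for $|n|<K$.

\emph{Step 4: symmetry.} For real even data, the sequences $zm_n$ and $g_{-n-1}$ satisfy the same recursion, so $zm_{-1}=g_0$. Hence $p=\tilde p$, with real coefficients, and $f^\#=-f$. Then $Q=\alpha^2-f^2$, so $b_j=\pm1$. Since $\alpha$ and $f$ have real coefficients, $\btheta_K$ is closed under conjugation.
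\end{proof}

\section{Proof of Theorem~\ref{thm:error}}
\label{app:error}

We first treat exact interpolation. The argument is an elementary form of the small-norm estimate for Riemann--Hilbert problems~\cite{DZ}. The use of the fundamental matrix normalized at one point follows the idea of the robust inverse scattering transform~\cite{BM}.

\begin{lemma}
\label{lem:cone}
There is $C=C(B,\rho)$ with the following property. Let $u\in\cS(B,T)$ and $K\ge CT$. Let $\btheta$ have at most $2K$ layers, with all $|z_j|\ge\rho$ and $\mathcal L_K(\btheta)=0$. Then, for $|n|\le K$ and $|t|\le T$,
\[
|\Phi(n,t;\btheta)-u_n(t)|\le C^K(T/K)^{K-|n|},
\]
whenever the right-hand side is at most $1$.
\end{lemma}

\begin{proof}
In this proof the constants depend only on $B$ and $\rho$.

\emph{Step 1: comparison at the origin.} The matrix $A(z)=G_0(z,0)^{-1}\Theta_0(z,0)$ is holomorphic and bounded by $C$ in $|z|\le r_0$. By Eq.~\eqref{eq:peel}, its off-diagonal entries vanish to order $K$ at $0$. By the Schwarz lemma, they are bounded by $C(|z|/r_0)^K$.

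For $|z|\le\min(r_0,\rho/2)$ we have $|\beta_j(z)|\ge\rho/3$, and so
\begin{equation}
\label{eq:detA}
|\det A(z)|\ge\tfrac45(\rho/3)^{2K}.
\end{equation}
Hence there is $r_1=r_1(B,\rho)\in(0,r_0]$ such that $|A_{11}A_{22}|\ge\frac12(\rho/3)^{2K}$ for $|z|\le r_1$. Since both factors are bounded, each is at least $C^{-K}$ in modulus there. We may thus write
\[
A=(I+J)\Delta,\qquad \Delta=\diag(A_{11},A_{22}),\qquad \|J(z)\|\le C^K|z|^K\quad(|z|\le r_1),
\]
with $J$ off-diagonal. Also $\Delta(0)$ is positive, because $G_0(0,0)$ and $\Theta_0(0,0)$ are upper triangular with positive diagonals.

\emph{Step 2: comparison at $(n,t)$.} Fix $(n,t)$ and drop it from the notation. Let $Y$ be the fundamental matrix of $u$, and set $X=Y^\Phi Y^{-1}$. This function is holomorphic for $z\ne0$ and takes values in $SU(2)$ on the unit circle. Lemma~\ref{lem:weyl} and Eq.~\eqref{eq:Ynet} give
\begin{equation}
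\label{eq:XS}
X(I+S)=H,\qquad S=\Gamma EJE^{-1}\Gamma^{-1},\qquad H=\Theta\Delta^{-1}\Gamma^{-1}.
\end{equation}
The matrix $H$ is holomorphic in $|z|\le r_1$, and $H(0)$ is upper triangular with positive diagonal.

Take $r=T/K$, which is at most $r_1$ if $K\ge CT$. On $|z|=r$ we have
\[
|E_{11}/E_{22}|^{\pm1}\le r^{-|n|}e^{T(r+1/r)}\le r^{-|n|}e^{2K}.
\]
Together with Step 1 and the bound on $\Gamma^{\pm1}$, this gives
\[
\sigma:=\max_{|z|=r}\|S(z)\|\le C^Kr^{K-|n|}.
\]
It suffices to prove that $|\Phi_n-u_n|\le C\sigma$ whenever $\sigma$ is below a small constant depending on $B$.

\emph{Step 3: $X$ is nearly constant.} Write $X=\sum_kX_kz^k$ and $X_-=\sum_{k<0}X_kz^k$. Let $\|\cdot\|_F$ be the Frobenius norm, and let $\|X\|_r^2=\sum_k\|X_k\|_F^2r^{2k}$, which is the mean of $\|X\|_F^2$ over $|z|=r$. Unitarity on the unit circle gives $\sum_k\|X_k\|_F^2=2$. Hence $\|X\|_r\le\sqrt2+\|X_-\|_r$.

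Since $H$ has no negative powers, Eq.~\eqref{eq:XS} gives $\|X_-\|_r\le\sigma\|X\|_r$. For $\sigma\le1/2$ we conclude that
\[
\|X\|_r\le3,\qquad\|X_-\|_r\le3\sigma .
\]
Because $X$ is $SU(2)$-valued on the unit circle, $\|X_k\|_F=\|X_{-k}\|_F$, and
\[
X_0=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix}\qquad\text{with}\qquad 1-9\sigma^2\le|a|^2+|b|^2\le1 .
\]

Averaging Eq.~\eqref{eq:XS} over $|z|=r$ gives $\|H(0)-X_0\|_F\le3\sigma$. Since $H(0)_{21}=0$ and $H(0)_{11}>0$, we have $|b|\le3\sigma$, and $a$ lies within $3\sigma$ of the positive real axis. Hence $a=1+O(\sigma)$ and $H(0)=I+O(\sigma)$.

Finally, $\Theta(0)e_2=H(0)\Gamma(0)\Delta(0)e_2$. This says that $(\Phi_n,1)^T$ is parallel to $H(0)(u_n,1)^T$. Therefore $|\Phi_n-u_n|\le C\sigma$ for small $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
Let $\tilde u$ solve Eq.~\eqref{eq:AL} with initial values $\Phi(n,0;\btheta)$ for $|n|<K$ and $u_n(0)$ otherwise. Let $L$ be a Lipschitz constant of the vector field on the ball of radius $B+1$ in $\ell^\infty$, and put $\eta_0=\frac12e^{-LT}$.

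By Gr\"onwall's inequality and continuation, $\tilde u\in\cS(B+1,T)$ and
\[
\sup_{n\in\Z,\,|t|\le T}|\tilde u_n(t)-u_n(t)|\le e^{LT}\sqrt{\mathcal L_K(\btheta)}.
\]
The network has zero loss with respect to $\tilde u$. For large $K$, Lemma~\ref{lem:cone} gives
\[
\|\Phi-\tilde u\|_{\Omega_T}\le C^K(T/K)^{K-N}\le(C'/K)^K,
\]
where $C'$ depends only on $B,T,N,\rho$. The triangle inequality gives Eq.~\eqref{eq:error}.
\end{proof}

\section{Proof of Theorem~\ref{thm:optimal}}
\label{app:optimal}

The lower bounds rest on a converse to Lemma~\ref{lem:cone}: closeness on the window forces closeness of the Weyl functions.

\begin{lemma}
\label{lem:converse}
Let $u\in\cS$, and let $v$ be either an element of $\cS$ or the output of a Darboux network. Let $\Gamma^u(z,t)$ be the matrix $\Gamma_0$ of Lemma~\ref{lem:weyl} for $u$. Let $\Gamma^v(z,t)$ be $\Gamma_0$ for $v$ in the first case, and $\Theta_0$ in the second. Suppose that $\varepsilon=\|u-v\|_{\Omega_T}\le1$. Then, for $K\ge2/r_0$, the matrix $A=(\Gamma^u)^{-1}\Gamma^v$ satisfies
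\[
|A_{12}(z,0)|+|A_{21}(z,0)|\le C^K(\varepsilon+K^{-2K})\qquad\text{for }|z|\le1/K .
\]
\end{lemma}

\begin{proof}
The matrices $(\Gamma^u)^{\pm1}$ and $\Gamma^v$ are holomorphic and bounded by $C$ for $|z|\le r_0$ and $|t|\le T$. Both $\Gamma^u$ and $\Gamma^v$ satisfy $\dot\Gamma=V_0\Gamma-\ii\kappa\Gamma\sigma_3$, each with its own $V_0$. Hence
\[
\dot A=\ii\kappa(\sigma_3A-A\sigma_3)+(\Gamma^u)^{-1}(V_0^v-V_0^u)\Gamma^v .
\]
The matrix $V_0$ involves only the sites $0$ and $1$, so $z(V_0^v-V_0^u)$ is a polynomial bounded by $C\varepsilon$ on the disc. Therefore $a=e^{-\ii zt}A_{12}$ satisfies $\dot a=\ii a/z+F$, where $zF$ is holomorphic and bounded by $C\varepsilon$.

Expand $a=\sum_{k\ge0}a_k(t)z^k$ and $F=\sum_{k\ge-1}F_k(t)z^k$. Then
\[
\ii a_0+F_{-1}=0,\qquad \dot a_k=\ii a_{k+1}+F_k\quad(k\ge0),
\]
with $|a_k|\le Cr_0^{-k}$ and $|F_k|\le C\varepsilon r_0^{-k}$. Differentiate $\sum_ka_k(t')(\ii(t-t'))^k/k!$ with respect to $t'$, and integrate from $0$ to $t$. This gives
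\[
a_0(t)=\phi(t)+\sum_{k\ge0}\int_0^tF_k(t')\frac{(\ii(t-t'))^k}{k!}\,dt',\qquad \phi(t)=\sum_{k\ge0}a_k(0)\frac{(\ii t)^k}{k!}.
\]
Since $|a_0|=|F_{-1}|\le C\varepsilon$, we get $|\phi|\le C\varepsilon$ on $[-T,T]$. The Taylor polynomial of $\phi$ of degree $2K$ is thus bounded there by $C\varepsilon+C^KK^{-2K}$.

By the Bernstein--Walsh inequality, a polynomial of degree $D$ is bounded on the complex disc $|t|\le T$ by $(1+\sqrt2)^D$ times its maximum modulus on $[-T,T]$. Cauchy's estimates then give
\[
|a_k(0)|\le k!\,C^K(\varepsilon+K^{-2K})\qquad(k\le2K).
\]
Now sum the series for $a(z,0)$ on $|z|\le1/K$. Use $k!\le(2K)^k$ for $k\le2K$, and $|a_k(0)|\le Cr_0^{-k}$ for $k>2K$. This proves the bound for $A_{12}$. The proof for $A_{21}$ is the same with $\ii$ replaced by $-\ii$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
\emph{Upper bounds.} Encode $u$ by its initial values on $|n|<K$, and decode by the network $\btheta_K$. The encoder is continuous. It uses $K$ real numbers on $\cS^{\sym}$ and $4K-2$ on $\cS$. Corollary~\ref{cor:main}, with $K=P$, $K=\lfloor(P+2)/4\rfloor$ and $K=\lfloor M/2\rfloor$, gives the upper bounds in Eqs.~\eqref{eq:wsym}, \eqref{eq:wgen} and~\eqref{eq:depth}, respectively.

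For the lower bounds, put $\delta=\frac12e^{-4T}$. As long as $\|u\|_\infty\le1$, we have $\|\dot u\|_\infty\le4\|u\|_\infty$. Hence all initial data with $\|u(0)\|_\infty\le\delta$ generate solutions in $\cS$. These solutions depend continuously on the data, and the map from data to solutions is odd.

\emph{Lower bounds for the widths.} We use the Borsuk--Ulam argument of~\cite{DHM}. Consider the data supported in $|n|<K$ with supremum norm $\delta$. They form a sphere of dimension $4K-3$, and the real even ones form a sphere of dimension $K-1$. Take $K=\lceil(P+3)/4\rceil$ for $\cS$ and $K=P+1$ for $\cS^{\sym}$, so that the relevant dimension is at least $P$.

For any continuous encoder, the Borsuk--Ulam theorem provides a solution $v$ with data on this sphere and $\mathrm{Enc}(v)=\mathrm{Enc}(-v)$. Any decoder then has error at least $\varepsilon=\|v\|_{\Omega_T}$ at $v$ or at $-v$.

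Apply Lemma~\ref{lem:converse} with $u=0$, so that $A(z,0)$ is the matrix $G_0(z,0)$ of $v$. Write $\|\cdot\|$ for the maximum on $|z|\le1/K$. At $t=0$, the Weyl functions of $v$ satisfy
\[
\|g_0\|,\ \|m_0\|\le C^K(\varepsilon+K^{-2K}).
\]
The denominators in Eq.~\eqref{eq:schur} are at most $2$ in modulus. By the maximum principle,
\[
\|\bar v_n+g_n\|\le2K\|g_{n-1}\|,\qquad\|v_n+zm_{n-1}\|\le2\|m_n\|.
\]
Evaluation at $z=0$ gives $|v_n|\le2K\|g_{n-1}\|$ and $|v_n|\le2\|m_n\|$. Consequently $\|g_n\|\le4K\|g_{n-1}\|$ and $\|m_{n-1}\|\le4K\|m_n\|$. Iterating, we obtain
\[
\delta=\max_{|n|<K}|v_n(0)|\le(4K)^KC^K(\varepsilon+K^{-2K}).
\]
For large $K$ this implies $\varepsilon\ge(c/K)^K$, which proves the lower bounds in Eqs.~\eqref{eq:wsym} and~\eqref{eq:wgen}.

\emph{Lower bound for the number of layers.} Let $K=\lfloor M/2\rfloor+1$, so that $M<2K$. Let $u\in\cS^{\sym}$ have initial values $\delta$ at $n=\pm K$ and zero elsewhere. By Eq.~\eqref{eq:schur}, $g_0=m_0=\delta z^K$ at $t=0$.

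Suppose that a network with at most $M$ layers and all $|z_j|\ge\rho$ has error at most $(c_0/K)^K$, where $c_0$ is a small constant and $K$ is large. Write $\Theta=\Theta_0(z,0)=G_0A$. On $|z|\le1/K$, Lemma~\ref{lem:converse} gives
\[
|A_{12}|+|A_{21}|\le(Cc_0/K)^K+C^KK^{-2K}.
\]
The bound~\eqref{eq:detA} holds here too, and $A$ is bounded. Hence $|A_{11}|,|A_{22}|\ge C^{-K}$ on this disc. Now
\[
\Theta_{21}=\delta z^KA_{11}+A_{21},\qquad\Theta_{12}=\delta z^KA_{22}+A_{12}.
\]
For small $c_0$ and large $K$, the first term dominates on $|z|=1/K$ in both sums. By Rouch\'e's theorem, each of $\Theta_{21}$ and $\Theta_{12}$ has exactly $K$ zeros in $|z|<1/K$.

The identity $\Theta(z)^{-1}=\Theta(1/\bar z)^*$ gives
\[
\overline{\Theta_{21}(1/\bar z)}=-\Theta_{12}(z)/\det\Theta(z).
\]
So $\Theta_{21}$ has $K$ further zeros in $K<|z|\le\infty$. By Eq.~\eqref{eq:layer}, however, $\Theta_{21}$ is a rational function of degree at most $M<2K$, and it is not identically zero. This is a contradiction. Hence $\mathcal E_M(\cS)\ge\mathcal E_M(\cS^{\sym})\ge(c_0/K)^K$, which completes the proof of Eq.~\eqref{eq:depth}.
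\end{proof}

\section{Implementation}

The matrices $\Theta^{(j)}(z)$ need not be stored as functions of $z$. Layer $j$ only has to update the matrix $\Theta^{(j-1)}(0)$ and the vectors $\Theta^{(j-1)}(z_k)(y_k,1)^T$ for $k>j$. One evaluation of $\Phi$ therefore takes $O(M^2)$ arithmetic operations and $M$ exponentials. The vectors may be rescaled freely, since only their directions enter Eq.~\eqref{eq:layer}.

The weights $\btheta_K$ require $O(K)$ operations on power series truncated at order $K$, followed by the computation of the zeros of $Q$. In the symmetric case, $Q=(\alpha+f)(\alpha+f)^\#$, so it suffices to find the zeros of the real polynomial $\alpha+f$ of degree $2K$. A zero $\zeta$ inside the unit circle gives the weight $(\zeta,1)$, and a zero $\zeta$ outside gives the weight $(1/\bar\zeta,-1)$.

\end{document}
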